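\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Cot}{\mathbb L}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
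\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{RHom}

\begin{document}

\title{Liftability in families modulo $p^n$ and over complete local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zdanowicz proved that the $W_2(k)$-liftable fibres of a flat proper or affine family form a constructible set. We determine what happens when $W_2(k)$ is replaced by an arbitrary complete noetherian local ring $(\Lambda,\m)$ with algebraically closed residue field $k$ of characteristic $p$. For proper families, and for affine families with isolated singularities, the locus of formally $\Lambda$-liftable fibres is always constructible, and it is detected over a single quotient $\Lambda/\m^N$. Conversely, every eventually constant decreasing chain of constructible subsets of an affine variety is the chain of $W_n(k)$-liftable loci of a smooth projective family. For general affine families, constructibility holds if and only if $k$ or $W_2(k)$ is a retract of $\Lambda$. Over $\overline{\FF}_p$, the $W_3$-liftable loci of affine families are exactly the recursively enumerable sets stable under a power of Frobenius. For smooth quasi-projective families, constructibility fails as soon as $p\neq0$ in $\Lambda$.
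\end{abstract}

\maketitle

\section{Introduction}

Since the work of Deligne and Illusie \cite{DI87}, a lifting to $W_2(k)$ has been the standard hypothesis under which a variety over a field $k$ of characteristic $p$ behaves as in characteristic zero. Its existence is controlled by one cohomology class. By following this class along a flat proper or affine family, Zdanowicz \cite[\S3.3]{Zda18} proved that the $W_2(k)$-liftable fibres form a constructible set.

Liftability to $W_3(k)$, to $W(k)$, or to a ramified ring is a condition of another kind. Each obstruction depends on the choices made at the earlier steps, and by Vakil's Murphy's law \cite{Vak06} the process can break down arbitrarily late. Let $(\Lambda,\m)$ be a complete noetherian local ring with residue field $k=\bar k$. For a family $f\colon X\to S$, write $L_f(\Lambda)\subset S(k)$ for the set of points whose fibre has a formal lifting to $\Lambda$. Three questions arise.

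\begin{description}
\item[Question 1] For which rings and which families is $L_f(\Lambda)$ constructible?
\item[Question 2] Is there one integer $N$ such that every fibre which lifts to $\Lambda/\m^N$ lifts formally to $\Lambda$?
\item[Question 3] Which subsets of $S(k)$ occur as $L_f(\Lambda)$?
\end{description}

Our main result, Theorem \ref{thm:main}, answers the first two questions affirmatively for \emph{every} $\Lambda$, provided $f$ is proper, or affine with isolated singularities in the fibres. In particular, the loci
\[
L_f(W_2(k))\supset L_f(W_3(k))\supset L_f(W_4(k))\supset\cdots
\]
are all constructible, and from some point on they equal $L_f(W(k))$. No smoothness, projectivity or cohomological assumption is needed. Nothing more can be said about this chain: over an affine base, every eventually constant decreasing chain of constructible sets is realised by a smooth projective family (Theorem \ref{thm:chains}).

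For larger classes of families the answer depends on $\Lambda$. Suppose that $p\neq0$ in $\Lambda$, since otherwise every fibre lifts. We call $\Lambda$ \emph{linear} if $p^2=0$ and $p\notin\m^2$, which means that $W_2(k)$ is a retract of $\Lambda$, and \emph{nonlinear} otherwise. The following table records whether $L_f(\Lambda)$ is constructible for all families in the given class (Theorem \ref{thm:table}). Each negative entry holds for every ring of its column.

\begin{center}
\begin{tabular}{lcc}
\hline
Class of families & $\Lambda$ linear & $\Lambda$ nonlinear\\
\hline
proper & yes, \cite{Zda18} & yes, Thm \ref{thm:main}\\
affine, isolated singularities & yes, \cite{Zda18} & yes, Thm \ref{thm:main}\\
affine & yes, \cite{Zda18} & no, Ex.\ \ref{ex:roots}\\
smooth quasi-projective & no, Prop.\ \ref{prop:qp} & no, Ex.\ \ref{ex:roots}\\
\hline
\end{tabular}
\end{center}

The affine counterexamples have normal fibres which are smooth outside a curve, so the hypothesis of isolated singularities is sharp. The failure can also be measured exactly. For $k=\overline{\FF}_p$ and $n\geq3$, the $W_n(k)$-liftable loci of affine families over $\mathbb A^d$ are precisely the recursively enumerable sets stable under a power of Frobenius (Corollary \ref{cor:re}). Thus no algorithm decides whether a normal affine variety lifts modulo $p^3$, whereas a procedure for $p^2$ is given in \cite{Zda18}.

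The closest earlier result is Zdanowicz's theorem, and we use his method of generic base change for cotangent cohomology. A related statement modulo $p^2$, for smooth proper families with constant $h^2(\cT)$, appears in recent work of Zou \cite{Zou26}. For a single proper scheme, Question 2 is answered by Schlessinger's hull \cite{Sch68} and the strong approximation theorem of Pfister and Popescu \cite{PP75}. If a polarisation is required to lift as well, strong approximation can be applied to a Hilbert scheme. Without a polarisation the deformation problem is not algebraic. We therefore construct a hull along a whole stratum of $S$ and prove an approximation theorem for restricted power series over $\Lambda$. Over a discrete valuation ring, that approximation theorem is due to Greenberg \cite{Gre66} in the polynomial case; see \cite{Seb04} for formal schemes.

Our examples rest on a global form of the point--line construction used in \cite{Vak06,LV12}, arranged so that points may collide. Blow-ups of configurations also occur in the non-liftable examples of \cite{AZ17}. The step which handles all nonlinear rings at once adapts Myasnikov's ring of scalars of a bilinear map \cite{Mya90}.

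The proof of Theorem \ref{thm:main} is not effective, and we do not know the answer to the following.
\begin{description}
\item[Open question] For a projective family over $\overline{\FF}_p$ and $\Lambda=W(k)$, can an integer $N$ as in Question 2 be computed from equations of the family?
\end{description}

\subsection{Notation and basic definitions}\label{sec:notation}

The field $k$ is algebraically closed of characteristic $p>0$, and we put $W=W(k)$ and $W_n=W/p^n$. For liftings modulo $p^2$ this is no more restrictive than working over a perfect field, since the obstruction class commutes with extension of perfect fields. A \emph{family} is a flat morphism $f\colon X\to S$ of $k$-schemes of finite type. It is \emph{admissible} if it is proper, or if it is affine and each fibre has finitely many non-smooth points.

A \emph{base ring} is a complete noetherian local ring $(\Lambda,\m)$ whose residue field is identified with $k$. It is canonically a $W$-algebra. We put $\Lambda_n=\Lambda/\m^n$, and $\Lambda\langle z\rangle$ denotes the $\m$-adic completion of a polynomial ring $\Lambda[z]$ in finitely many variables.

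If $T\subset T'$ is a nilpotent thickening, a \emph{lifting} of a flat $T$-scheme $X$ is a flat $T'$-scheme $X'$ with an identification $X'\times_{T'}T=X$.

\begin{defin}
A \emph{$\Lambda$-lifting} of a $k$-scheme is a compatible system of liftings to the rings $\Lambda_n$. For a family $f$, the set $L_f(\Lambda)$ consists of those $s\in S(k)$ for which $X_s$ has a $\Lambda$-lifting.
\end{defin}

Liftings to non-artinian rings are thus always formal. A $W$-homomorphism $\Lambda\to\Lambda'$ of base rings gives $L_f(\Lambda)\subset L_f(\Lambda')$. If $p=0$ in $\Lambda$, then $L_f(\Lambda)=S(k)$. If $\Lambda$ is linear, there are homomorphisms $W_2\to\Lambda\to W_2$; the second kills $\m^2$ and a complement of $kp$ in $\m/\m^2$. Hence $L_f(\Lambda)=L_f(W_2)$ in this case. If $\Lambda$ is nonlinear, then $p$ or $p^2$ is a non-zero element of $\m^2$. Examples are $W$, the rings $W_n$ with $n\geq3$, and $W[\pi]/(\pi^2-p,\pi^3)$.

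\subsection{Structure of the paper}

Section \ref{sec:prelim} contains the approximation theorem and the deformation theory we need. The main theorem is proved in Section \ref{sec:main} and its converse in Section \ref{sec:converse}. Section \ref{sec:affine} treats affine and quasi-projective families.

\section{Preliminaries}\label{sec:prelim}

\subsection{Approximation for restricted power series}

We use three theorems about noetherian rings.
\begin{enumerate}
\item[(R1)] An ideal-adic completion of an excellent ring is excellent \cite{KS21}. In particular, $\Lambda\langle z\rangle$ is excellent.
\item[(R2)] A flat local homomorphism with excellent source and geometrically regular closed fibre is regular \cite{And74}.
\item[(R3)] A regular homomorphism is a filtered colimit of smooth ones \cite{Pop86}.
\end{enumerate}
The use of ultrapowers in the next proof follows \cite{BDLD79,Pop86}. Since the equations are not polynomial, we apply (R3) to the formal neighbourhood of a solution.

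\begin{prop}\label{prop:approx}
Let $\Lambda$ be a base ring and $C$ a quotient of $\Lambda\langle z_1,\dots,z_d\rangle$. For every $n\geq1$ there is $N\geq n$ such that each $\Lambda$-homomorphism $C\to\Lambda_N$ agrees modulo $\m^n$ with a $\Lambda$-homomorphism $C\to\Lambda$.
\end{prop}

\begin{proof}
Suppose this fails for some $n$, and choose a counterexample $\phi_N\colon C\to\Lambda_N$ for every $N\geq n$. Fix a non-principal ultrafilter on the set of these $N$, and let $\Lambda'_j$ be the ultrapower of $\Lambda_j$. It is flat over $\Lambda_j$, being a filtered colimit of products of copies of this noetherian ring. We have $\Lambda'_{j+1}/\m^j\Lambda'_{j+1}=\Lambda'_j$, and $K=\Lambda'_1$ is a field. Hence $\Lambda'=\varprojlim\Lambda'_j$ is a complete noetherian local ring, flat over $\Lambda$, with $\Lambda'/\m^j\Lambda'=\Lambda'_j$. The maps $\phi_N$ define a $\Lambda$-homomorphism $\phi\colon C\to\Lambda'$.

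Write $H=\Lambda\langle z\rangle$, $C=H/I$ and $a_i=\phi(z_i)$, and consider
\[
\psi\colon H\longrightarrow\Lambda'[[w_1,\dots,w_d]],\qquad z_i\longmapsto a_i+w_i .
\]
Modulo $\m$, this is the composite of $k[z]\to K[z]$ with the completion of $K[z]$ at a rational point. Both maps are regular, the first because $k$ is perfect. The source and target of $\psi$ are flat over $\Lambda$, so $\psi$ is flat by the fibrewise criterion. Localising $H$ at the preimage of the maximal ideal and applying (R1) and (R2), we find that $\psi$ is regular.

The ideal $I$ is finitely generated and $\psi(I)\subset(w_1,\dots,w_d)$. By (R3), there are a smooth $H$-algebra $Q$, an $H$-homomorphism $\chi\colon Q\to\Lambda'[[w]]$, and elements $u_i\in Q$ with
\[
\chi(u_i)=w_i,\qquad IQ\subset(u_1,\dots,u_d).
\]
Each $Q/\m^jQ$ is smooth over $\Lambda_j[z]$, hence over $\Lambda_j$. Let $x$ be the point of $\Spec Q/\m Q$ defined by $Q\to\Lambda'[[w]]\to K$. The derivations $Q/\m Q\to K$ induced by $\partial/\partial w_l|_{w=0}$ take the values $\delta_{il}$ on the $u_i$. Thus $du_1,\dots,du_d$ are linearly independent at $x$. After inverting an element of $Q$ which does not vanish at $x$, we may assume that they are independent everywhere on $\Spec Q/\m Q$.

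Put $D=Q/(u_1,\dots,u_d)$. By the Jacobian criterion, $D/\m^jD$ is smooth over $\Lambda_j$ for every $j$, and $\phi$ factors as $C\to D\to\Lambda'$. The $\Lambda_n$-algebras $C/\m^nC$ and $D/\m^nD$ are finitely presented. So, for all $N$ in a set belonging to the ultrafilter, the reduction of $\phi_N$ modulo $\m^n$ factors through a $\Lambda$-homomorphism $D\to\Lambda_n$. By smoothness this lifts successively to all $\Lambda_j$, and hence to $\Lambda$. This contradicts the choice of $\phi_N$.
\end{proof}

\subsection{Obstruction theory and base change}

Let $A'\to A$ be a surjection with square-zero kernel $I$, and let $Y$ be a flat $A$-scheme. The obstruction to lifting $Y$ to $A'$ lies in $\Ext^2(\Cot_{Y/A},\cO_Y\otimes_AI)$. When it vanishes, the isomorphism classes of liftings form a torsor under the corresponding $\Ext^1$. The obstruction and the torsor structure are compatible with base change along morphisms of square-zero extensions \cite[III.2.1]{Ill71}. The next lemma is a variant of the base change results of \cite[\S3.3]{Zda18}.

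\begin{lemma}\label{lem:bc}
Let $X\to S$ be an admissible family with $S$ integral. After replacing $S$ by a dense open subset, we may assume that $S=\Spec B_0$ is smooth and that, for $i=1,2$, the module $T^i=\Ext^i(\Cot_{X/S},\cO_X)$ is finite free over $B_0$ and
\[
T^i\otimes_{B_0}F\xrightarrow{\ \sim\ }\Ext^i(\Cot_{X/S},\cO_X\otimes_{B_0}F)
\]
for every finite $B_0$-module $F$.
\end{lemma}

\begin{proof}
We may take $S$ smooth and affine, of dimension $d$. The complex $R\mathcal Hom(\Cot_{X/S},\cO_X)$ is bounded below with coherent cohomology. In the proper case all $T^i$ are therefore finite. In the affine case, $T^i$ for $i\geq1$ is a finite $\cO(X)$-module supported on the non-smooth locus, and this locus becomes finite over $S$ after shrinking. Shrink $S$ further so that $T^1,\dots,T^{d+2}$ are free.

The module $F$ has projective dimension at most $d$, and $X$ is flat over $S$. Hence
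\[
\RHom(\Cot_{X/S},\cO_X\otimes F)=\RHom(\Cot_{X/S},\cO_X)\otimes^L_{B_0}F.
\]
In the associated spectral sequence, $\Tor_j(T^l,F)$ vanishes when $j>d$, and also when $j>0$ and $1\leq l\leq d+2$. This gives the assertion.
\end{proof}

\subsection{Descent of liftings}

Let $T\subset T'$ be a nilpotent thickening of noetherian schemes, with ideal $I$. The following facts are standard over artinian bases \cite{CvS09,LS14}.

\begin{lemma}\label{lem:push}
Let $g\colon X\to Y$ be a morphism of flat $T$-schemes of finite type with $Rg_*\cO_X=\cO_Y$, and let $X'$ be a lifting of $X$. Then $Y'=(Y,g_*\cO_{X'})$ is a lifting of $Y$. A morphism from $X'$ whose restriction to $X$ factors through $Y$ factors through $Y'$.
\end{lemma}

\begin{proof}
The $I$-adic graded pieces of $\cO_{X'}$ are $\cO_X\otimes I^j/I^{j+1}$. By flatness and the projection formula, their derived direct images are $\cO_Y\otimes I^j/I^{j+1}$. These sheaves are therefore the $I$-adic graded pieces of $g_*\cO_{X'}$. So $Y'$ is a scheme, and it is flat by the local criterion. The last assertion follows from the definition of $\cO_{Y'}$.
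\end{proof}

\begin{cor}\label{cor:blow}
Let $Z\subset Y$ be a closed immersion of smooth $T$-schemes, of codimension at least two, and let $X$ be the blow-up, with exceptional divisor $D$. Every lifting $X'$ of $X$ contains a relative Cartier divisor lifting $D$, and it induces a lifting $Z'\subset Y'$ of $Z\subset Y$.
\end{cor}

\begin{proof}
The obstructions to lifting $D$ inside $X'$ lie in $H^1(D,\cO_D(D)\otimes I^j/I^{j+1})$. These groups vanish, because $\cO_D(D)$ has zero derived direct image on $Z$. Now apply Lemma \ref{lem:push} to $X\to Y$ and $D\to Z$. The resulting map $Z'\to Y'$ is a closed immersion, as it is one modulo $I$.
\end{proof}

\section{$\Lambda$-liftability in admissible families}\label{sec:main}

We first carry out Schlessinger's construction of a hull \cite{Sch68}, with the coordinate ring of $S$ in the role of the residue field.

\begin{prop}\label{prop:hull}
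Let $X\to S$ be an admissible family with $S$ integral. After replacing $S$ by a dense open subset, there exist
\begin{itemize}
\item a quotient $R$ of a ring $W\langle x\rangle[[t_1,\dots,t_r]]$ with $\Spec R/\n=S$, where $\n=(p,t_1,\dots,t_r)$;
\item a compatible system $\fX$ of liftings of $X$ to the rings $R/\n^j$,
\end{itemize}
with the following property. Let $A$ be an artinian base ring, $I$ a proper ideal, and $\phi\colon R\to A/I$ a $W$-homomorphism. Then every lifting of $\phi^*\fX$ to $A$ is isomorphic to $\phi'^*\fX$ for some $W$-homomorphism $\phi'\colon R\to A$ lifting $\phi$.
\end{prop}

Since $\n$ lies in the Jacobson radical of $R$, any $W$-homomorphism from $R$ to a base ring sends $\n$ into the maximal ideal. It thus lies over a point of $S(k)$, and the pullback of $\fX$ makes sense.

\begin{proof}
Shrink $S=\Spec B_0$ so that Lemma \ref{lem:bc} applies and $B_0$ lifts to a smooth $W$-algebra. Let $B$ be the $p$-adic completion of that algebra. Choose bases of $T^1$ and $T^2$, denote the former by $\theta_1,\dots,\theta_r$, and put $H=B[[t_1,\dots,t_r]]$.

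\emph{Construction.} We define ideals $J_j\supset\n^{j+1}$ of $H$ and liftings $X_j$ of $X$ to $H/J_j$, starting with $J_0=\n$ and $X_0=X$. The obstruction to lifting $X_j$ to $H/\n J_j$ is an element
\[
o_j\in T^2\otimes_{B_0}J_j/\n J_j .
\]
Let $J_{j+1}$ be generated by $\n J_j$ and the coordinates of $o_j$. By functoriality, $X_j$ has a lifting $X_{j+1}$ to $H/J_{j+1}$.

We make a special choice of $X_1$. As $X$ lifts trivially to $B_0[t]/(t)^2$, this ring is a quotient of $H/J_1$. The map $T^1\otimes\n/J_1\to T^1\otimes(t)/(t)^2$ is surjective. We may therefore choose $X_1$ so that its restriction to $B_0[t]/(t)^2$ has class $\sum\theta_i\otimes t_i$.

We claim that $J_j=J_{j+1}+\n^{j+1}$. This is clear for $j=0$. Functoriality sends $o_{j+1}$ to $o_j$, so $J_{j+1}=J_{j+2}+\n J_j$. By induction this equals $J_{j+2}+\n^{j+2}+\n J_{j+1}$, and Nakayama's lemma proves the claim. Put $J=\bigcap J_j$. Completeness of $H$ gives $J_j=J+\n^{j+1}$. We take $R=H/J$ and $\fX=(X_j)$.

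\emph{The lifting property.} By induction we may assume $\m_AI=0$. Let $s\in S(k)$ be the point under $\phi$, and regard $I$ as a $B_0$-module through $s$. Then Lemma \ref{lem:bc} identifies $\Ext^i(\Cot_{X_s/k},\cO_{X_s}\otimes I)$ with $T^i\otimes_{B_0}I$ for $i=1,2$. Let $Y$ be a lifting of $\phi^*\fX$ to $A$.

Choose $j$ such that $\phi$ factors through $H/J_j$. By formal smoothness, $H\to A/I$ lifts to some $\phi'\colon H\to A$. Any such lift maps $J_j$ into $I$ and kills $\n J_j$. The image of $o_j$ in $T^2\otimes I$ is the obstruction to lifting $\phi^*\fX$, which vanishes because $Y$ exists. Hence every lift $\phi'$ kills $J_{j+1}$ and factors through $R$.

Now keep $\phi'|_B$ fixed and add elements $\epsilon_i\in I$ to the $\phi'(t_i)$. This changes the class of the lifting $\phi'^*\fX$ by the class of the pullback of $\fX$ along
\[
R\longrightarrow B_0[t]/(t)^2\longrightarrow k\oplus I,\qquad b\longmapsto b(s),\quad t_i\longmapsto\epsilon_i .
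\]
That class is $\sum\theta_i\otimes\epsilon_i$, an arbitrary element of $T^1\otimes I$. A suitable choice of the $\epsilon_i$ therefore gives $Y$.
\end{proof}

Combining the hull with approximation gives the main result.

\begin{thm}\label{thm:main}
Let $f\colon X\to S$ be a family which is proper, or affine with isolated singularities in the fibres. Let $\Lambda$ be any base ring.
\begin{enumerate}
\item For every $n\geq1$ there is $N\geq n$ such that, for all $s\in S(k)$, every lifting of $X_s$ to $\Lambda_n$ which extends to $\Lambda_N$ extends to a $\Lambda$-lifting.
\item The set $L_f(\Lambda)$ is constructible, and it equals $L_f(\Lambda_N)$ for all large $N$.
\end{enumerate}
\end{thm}

\begin{proof}
Both assertions can be checked on the strata of a finite stratification of $S$. By noetherian induction we may assume that $S$ is integral and that $(R,\fX)$ exists as in Proposition \ref{prop:hull}. Write $R=W\langle x\rangle[[t]]/\mathfrak a$, and let $\tau_1,\dots,\tau_e$ generate $\m$. The substitution $t_i=\sum_b\tau_bv_{ib}$ defines a homomorphism
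\[
W\langle x\rangle[[t]]\longrightarrow\Lambda\langle x,v\rangle .
\]
Let $C$ be the quotient of the target by the ideal generated by the image of $\mathfrak a$. Every $W$-homomorphism $R\to\Lambda_N$ sends the $t_i$ into $\m\Lambda_N$, so it extends to a $\Lambda$-homomorphism $C\to\Lambda_N$.

Given $n$, take $N$ from Proposition \ref{prop:approx} for $C$. By Proposition \ref{prop:hull}, any lifting of $X_s$ to $\Lambda_N$ is the pullback of $\fX$ along some $R\to C\to\Lambda_N$. This map agrees modulo $\m^n$ with a map $R\to C\to\Lambda$, and the pullback of $\fX$ along the latter is the required $\Lambda$-lifting. This proves (1).

The case $n=1$ gives $L_f(\Lambda)=L_f(\Lambda_N)$ for large $N$. The set $L_f(\Lambda_N)$ is the image in $S(k)$ of the $\Lambda_N$-points of the finite type $\Lambda_N$-scheme $\Spec C/\m^NC$. These are the $k$-points of its Greenberg transform, a $k$-scheme of finite type mapping to $\Spec C/\m C$ \cite{Gre61}, and hence to $S$. The image is constructible by Chevalley's theorem.
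\end{proof}

\begin{remark}
If $X_s$ is projective with $H^2(X_s,\cO)=0$, or smooth and proper with ample canonical or anticanonical bundle, its $\Lambda$-liftings algebraize by Grothendieck's existence theorem. For families of such schemes, Theorem \ref{thm:main} is a statement about projective liftings. In general we make no claim about algebraization.
\end{remark}

\section{Families with prescribed liftable loci}\label{sec:converse}

All our examples come from the following construction, which turns equations into smooth projective varieties.

\begin{prop}\label{prop:universal}
Let $M$ be an affine scheme of finite type over $\ZZ$. There is a smooth projective morphism $\cX\to M$, obtained from a product of projective spaces by two blow-ups along $M$-smooth centres, with the following property. For every nilpotent thickening $T\subset T'$ of noetherian schemes and every $\mu\colon T\to M$, the $T$-scheme $\mu^*\cX$ lifts to $T'$ if and only if $\mu$ extends to $T'$.
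\end{prop}

\begin{proof}
\emph{Step 1: points and lines.} After introducing auxiliary variables, we may present $M$ by coordinates $x_0=0$, $x_1=1$, $x_2,\dots,x_n$ and equations of the forms $x_i+x_j=x_l$ and $x_ix_j=x_l$. In $\PP^2_M$, with coordinates $(\xi:\eta:\zeta)$, consider the sections
\[
(1:0:0),\quad(0:1:0),\quad(1:1:0),\quad P_{ij}=(x_i:x_j:1)
\]
and the lines
\[
\zeta=0,\quad\xi=\eta,\quad\xi=x_j\zeta,\quad\eta=x_j\zeta,\quad\eta=\xi+x_j\zeta,\quad\eta=x_j\xi ,
\]
where $0\leq i,j\leq n$. We regard them as indexed collections $(P_a)$ and $(\ell_b)$; different members may meet or coincide. Let $\mathcal I$ be the set of pairs $(a,b)$ with $P_a\subset\ell_b$.

Suppose that we have a lifting $\mathbf P'$ of $\PP^2_T$ to $T'$, together with liftings $P'_a,\ell'_b\subset\mathbf P'$ of the sections and lines such that $P'_a\subset\ell'_b$ for $(a,b)\in\mathcal I$. We claim that $\mu$ extends.

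Locally on $T$, the lifting $\mathbf P'$ is isomorphic to $\PP^2_{T'}$. There is a unique such isomorphism which puts the liftings of $(1:0:0)$, $(0:1:0)$, $P_{00}$, $P_{11}$ in standard position, so these isomorphisms glue. A line is determined by two disjoint sections on it, and a section by two fibrewise distinct lines through it. Hence the liftings of $\zeta=0$, $\xi=\eta$ and $(1:1:0)$ are standard. It follows that $P'_{ii}=(x'_i:x'_i:1)$ for some $x'_i\in\cO(T')$ lifting $\mu^*x_i$. The vertical and horizontal lines then give $P'_{ij}=(x'_i:x'_j:1)$.

If $x_i+x_j=x_l$ is an equation of $M$, then $(1:1:0)$, $P'_{0j}$, $P'_{il}$ are collinear, so $x'_i+x'_j=x'_l$. If $x_ix_j=x_l$ is an equation, then $P'_{00}$, $P'_{1j}$, $P'_{il}$ are collinear, so $x'_ix'_j=x'_l$. This proves the claim.

\emph{Step 2: separating the configuration.} Let $\Pi$ be the projective space whose coordinate points $e_{ab}$ are indexed by $\mathcal I$. Let $\Pi_a$ be the span of the $e_{ab}$ with given $a$, and $\Pi^b$ the span of those with given $b$. In $\PP^2_M\times\Pi$ put
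\[
U_a=P_a\times\Pi_a,\qquad V_b=\ell_b\times\Pi^b .
\]
These subschemes are smooth over $M$, of codimension at least two. The $U_a$ are pairwise disjoint, and so are the $V_b$. The scheme $U_a\cap V_b$ is the section $P_a\times e_{ab}$ if $(a,b)\in\mathcal I$, and is empty otherwise.

Let $\cX_1$ be the blow-up along $\bigcup U_a$, with exceptional divisors $D_a$. The strict transform $\widehat V_b$ of $V_b$ is the blow-up of $V_b$ along disjoint sections, so it is smooth over $M$. Let $\cX$ be the blow-up of $\cX_1$ along $\bigcup\widehat V_b$. The construction commutes with base change, and we keep the notation over $T$.

\emph{Step 3: recovering the configuration.} If $\mu$ extends, then $\mu^*\cX$ lifts by pullback. Conversely, suppose that $\mu^*\cX$ lifts. Applying Corollary \ref{cor:blow} twice, we get a lifting $X'_1$ of $\mu^*\cX_1$ containing liftings $\widehat V'_b$ and $D'_a$. Apply Lemma \ref{lem:push} to
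\[
\mu^*\cX_1\to\PP^2_T,\qquad D_a\to P_a,\qquad\widehat V_b\to\ell_b .
\]
We obtain a lifting $\mathbf P'$ of $\PP^2_T$, liftings $P'_a,\ell'_b\subset\mathbf P'$, and a morphism $X'_1\to\mathbf P'$ which maps $D'_a$ to $P'_a$ and $\widehat V'_b$ to $\ell'_b$.

Let $(a,b)\in\mathcal I$. Then $D'_a\cap\widehat V'_b$ is a relative Cartier divisor in $\widehat V'_b$ with non-empty fibres, so it is faithfully flat over $T'$. Its map to $P'_a\cong T'$ factors through the closed subscheme $P'_a\cap\ell'_b$. Therefore $P'_a\subset\ell'_b$, and Step 1 applies.
\end{proof}

\begin{thm}\label{thm:chains}
Let $S$ be an affine $k$-scheme of finite type and $Z_2\supset Z_3\supset\cdots$ a chain of subsets of $S(k)$. The following are equivalent:
\begin{enumerate}
\item there is a proper family $f$ over $S$ with $L_f(W_n)=Z_n$ for all $n\geq2$;
\item there is such a family which is smooth and projective, with rational fibres;
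\item the sets $Z_n$ are constructible, and the chain is eventually constant.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, only $(3)\Rightarrow(2)$ needs proof. Suppose that $Z_n=Z_N$ for $n\geq N$. The complement of a constructible set is a finite union of sets $\{a_1=\dots=a_r=0,\ b\neq0\}$ with $a_i,b\in\cO(S)$. So each $Z_n$ is a finite intersection of sets
\begin{equation}\label{eq:linear}
\Big\{s\in S(k):\ \sum a_i(s)u_i=b(s)\ \text{has a solution in }k\Big\}.
\end{equation}
For each $n\leq N$ and each set \eqref{eq:linear} used for $Z_n$, take new variables $\alpha_i,\beta,t_i$ and the equation
\[
p^{n-2}\Big(\sum\alpha_it_i-p\beta\Big)=0 .
\]
Let $M$ be defined by all these equations, and define $\mu\colon S\to M$ by $\alpha_i=a_i$, $\beta=b$, $t_i=0$.

In a lifting of $\mu(s)$ to $W_m$ we have $t_i=pu_i$, and the equation becomes $p^{n-1}(\sum\alpha_iu_i-\beta)=0$. This is no condition when $m<n$. When $m\geq n$, it forces $s$ to lie in the set \eqref{eq:linear}; conversely, for such $s$ it is solved by lifting $\alpha_i$ and $u_i$ and putting $\beta=\sum\alpha_iu_i$. Thus $\mu(s)$ lifts to $W_m$ exactly when $s\in Z_m$. By Proposition \ref{prop:universal}, the family $\mu^*\cX$ has the required loci.
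\end{proof}

\section{Affine and quasi-projective families}\label{sec:affine}

We now apply Proposition \ref{prop:universal} with $T$ of positive dimension. The unknowns of the lifting problem then become functions on $T$.

\subsection{Cones}

The following is a relative version of the comparison between a projective variety and its cone, which is used in \cite[\S6]{Zda18} to produce non-liftable affine schemes.

\begin{lemma}\label{lem:cone}
For $M$ as in Proposition \ref{prop:universal} there is a flat affine morphism $\cC\to M$ of finite type, with normal irreducible geometric fibres and smooth outside a section, with the following property. For every nilpotent thickening $T\subset T'$ of affine noetherian schemes and every $\mu\colon T\to M$, the scheme $\mu^*\cC$ lifts to $T'$ if and only if $\mu$ extends to $T'$.
\end{lemma}

\begin{proof}
The fibres of $\cX\to M$ have dimension at least two and satisfy $H^i(\cO)=0$ for $i>0$. By Serre vanishing and duality, a sufficiently high power $\cL$ of an ample line bundle on $\cX$ satisfies, on every fibre,
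\[
H^i(\cL^j)=0\quad(i>0,\ j\geq0),\qquad H^1(\cL^j)=H^1(\cT\otimes\cL^j)=0\quad(j\neq0).
\]
Put $\cC=\Spec\bigoplus_{j\geq0}H^0(\cX,\cL^j)$. By the first vanishing, $\cC$ is flat and its formation commutes with base change. Its fibres are normal cones, smooth outside the vertex.

Let $(X,L)=\mu^*(\cX,\cL)$. The complement $U$ of the vertex in $\mu^*\cC$ is the relative spectrum of $\bigoplus_{j\in\ZZ}L^j$ over $X$. Let $\cA$ be the Atiyah algebra of $L$, an extension of $\cT_{X/T}$ by $\cO_X$. Filter $T\subset T'$ by square-zero steps whose ideals $F$ are $\cO_T$-modules. Along such a step, liftings of the pair $(X,L)$ are controlled by $H^i(X,\cA\otimes F)$, and liftings of $U$ by
\[
H^i(U,\cT_{U/T}\otimes F)=\bigoplus_{j\in\ZZ}H^i(X,\cA\otimes L^j\otimes F).
\]
Passing from the pair to $U$ induces the inclusion of the summand $j=0$. This is injective for $i=2$, and it is bijective for $i=1$ by the second vanishing. Step by step, every lifting of $U$ therefore comes from a lifting of $(X,L)$. If $\mu^*\cC$ lifts, then so do $U$ and $X$, and $\mu$ extends by Proposition \ref{prop:universal}. The converse follows by pullback.
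\end{proof}

\subsection{Diophantine sets as liftable loci}

Let $O$ be one of the rings $W$, $W[y]$, $W[y^{\pm1}]$, and put $Y=\Spec O/pO$. Let $S$ be an affine $k$-scheme of finite type, and let $\cE$ be a finite system of polynomial equations with coefficients in $\cO(Y\times S)$. Put
\[
Z(\cE)=\{s\in S(k):\ \text{the specialised system }\cE_s\text{ has a solution in }\cO(Y)\}.
\]

\begin{lemma}\label{lem:encode}
Let $\Lambda$ be nonlinear. There are an affine $\ZZ$-scheme $M$ of finite type, a morphism $\mu\colon Y\times S\to M$, and an integer $N$ with the following property. If $s\in Z(\cE)$, then $\mu_s\colon Y\to M$ extends to $\Spec(\Lambda\otimes_WO)$. If $s\notin Z(\cE)$, then $\mu_s$ does not extend to $\Spec(\Lambda_N\otimes_WO)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a minimal artinian ring.} Choose $N$ such that $\Lambda_N$ is nonlinear. Among the images of $W$-algebra endomorphisms of $\Lambda_N$, choose one of least length and call it $(\Gamma,\q)$. There are homomorphisms $\Lambda_N\to\Gamma\subset\Lambda_N$, and by minimality every $W$-algebra endomorphism of $\Gamma$ is surjective. Some integer is a non-zero element of $\m^2\Lambda_N$. It is then a non-zero element of $\q^2$, so $\q^2\neq0$.

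\emph{Step 2: equations over $W$.} After adding unknowns, we may write $\cE$ in the form
\[
\sum_{i,j=0}^ra_{\nu ij}u_iu_j=0\quad\text{for all }\nu,\qquad\text{where }u_0=1 .
\]
Let $\tau=(\tau_1,\dots,\tau_e)$ generate $\q$. Let the polynomials $g_m$ generate the relations among the generators $\tau_b$ of the $W$-algebra $\Gamma$. Choose polynomials $\rho_{lb}$ over $W$ such that the vectors $(\rho_{lb}(\tau))_b$ generate the $\Gamma$-linear relations among the $\tau_b$. Take variables $\alpha_{\nu ij}$ and $t_{ib}$, write $t_0=(t_{01},\dots,t_{0e})$, and define a $W$-scheme $M_1$ by
\begin{equation}\label{eq:M1}
g_m(t_0)=0,\qquad\sum_b\rho_{lb}(t_0)\,t_{ib}=0,\qquad\sum_{i,j}\alpha_{\nu ij}\,t_{ib}\,t_{jc}=0
\end{equation}
for all values of the free indices. The assignment $\alpha_{\nu ij}=a_{\nu ij}$, $t_{ib}=0$ defines $\mu_1\colon Y\times S\to M_1$. Put $A=\Gamma\otimes_WO$. We claim that $\mu_{1,s}$ extends to a $W$-morphism from $\Spec A$ if and only if $s\in Z(\cE)$.

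Given a solution of $\cE_s$, lift the $u_i$ to $A$ with $u_0=1$. Lift the coefficients to $\alpha_{\nu ij}\in A$, adjusting $\alpha_{\nu00}$ so that $\sum\alpha_{\nu ij}u_iu_j=0$. Then $t_{ib}=u_i\tau_b$ solves \eqref{eq:M1}.

Conversely, let $(\alpha,t)$ be an extension, so that $t_{ib}\in\q A$. By the first equations, $\tau\mapsto t_0$ defines an $O$-algebra endomorphism $\iota$ of $A$, which is the identity modulo $\q A$. Every closed point of $Y$ lifts to a $W$-homomorphism $O\to W$, and the base change of $\iota$ along it is an endomorphism of $\Gamma$, hence surjective. By Nakayama's lemma $\iota$ is surjective, and therefore bijective. Applying $\iota^{-1}$, we may assume that $t_0=\tau$.

Since $A$ is flat over $\Gamma$, the second equations now say that $\tau_b\mapsto t_{ib}$ defines an $A$-linear endomorphism $\theta_i$ of $\q A$. We have $\theta_0=1$.

Any $\theta\in\End_\Gamma(\q)$ satisfies $\theta(xx')=\theta(x)x'=x\theta(x')$ for $x,x'\in\q$. So it preserves $\q^2$, and for two such endomorphisms
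\begin{equation}\label{eq:commute}
\theta\theta'(xx')=\theta(x)\theta'(x')=\theta'\theta(xx').
\end{equation}
The image $\Delta$ of $\End_\Gamma(\q)$ in $\End_\Gamma(\q^2)$ is therefore a commutative finite $\Gamma$-algebra. It is non-zero because $\q^2\neq0$, so it has a $\Gamma$-homomorphism to $k$. By flatness, the image of $\End_A(\q A)$ in $\End_A(\q^2A)$ is $\Delta\otimes_WO$. Formula \eqref{eq:commute} holds over $A$ as well, so the third equations say that
\[
\sum_{i,j}\alpha_{\nu ij}\theta_i\theta_j=0\quad\text{in }\Delta\otimes_WO .
\]
The images of the $\theta_i$ in $k\otimes_WO$ solve $\cE_s$. This proves the claim. As $\Gamma$ and $\Lambda_N$ map to each other, the claim also holds with $\Lambda_N\otimes_WO$ in place of $A$.

\emph{Step 3: equations over $\ZZ$.} Each coefficient occurring in \eqref{eq:M1} is congruent modulo $p^N$ to a sum $\sum_{i<N}p^i[w_i]^{p^N}$, with $w_i\in k$ and Teichm\"uller representatives $[w_i]$. Replace it by $\sum p^iz_i^{p^N}$, where the $z_i$ are new variables with prescribed values $w_i$. Every lift of $w_i$ to $\Lambda_N\otimes O$ has $p^N$-th power $[w_i]^{p^N}$. So the extension problem over this ring is unchanged.

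Next replace each equation $G=0$ by
\[
G=\sum_{\gamma=1}^{h}v_{\gamma1}\cdots v_{\gamma N},
\]
with new variables $v$ for each equation, all with prescribed value $0$. Here $h$ is the number of monomials of degree $N$ in a fixed set of generators of $\m$. As the $v$ range over $\m\otimes O$, the right side ranges over exactly $\m^N\otimes O$. The problem over $\Lambda_N\otimes O$ is again unchanged, and whenever it is solvable, so is the problem over $\Lambda\otimes O$. These equations and prescribed values define $M$ and $\mu$.
\end{proof}

\begin{thm}\label{thm:dioph}
Let $\Lambda$ be nonlinear. Then $Z(\cE)=L_f(\Lambda)=L_g(\Lambda)$, where
\begin{enumerate}
\item $f$ is an affine family over $S$ whose fibres are normal varieties with singular loci of dimension at most $\dim Y$;
\item $g$ is a smooth quasi-projective family over $S$, which is projective if $Y$ is a point.
\end{enumerate}
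\end{thm}

\begin{proof}
Take $\mu$ and $N$ from Lemma \ref{lem:encode}, and let $f$ and $g$ be the projections of $\mu^*\cC$ and $\mu^*\cX$ to $S$. If $s\in Z(\cE)$, then $\mu_s$ extends to $\Spec(\Lambda\otimes O)$, and both fibres lift to $\Lambda$ by pullback.

Conversely, suppose that one of the two fibres over $s$ has a lifting $X'$ to $\Lambda_N$, and put $Y'=\Spec(\Lambda_N\otimes O)$. The projection to $Y$ extends to a $\Lambda_N$-morphism $X'\to Y'$. In the affine case this holds because $Y'$ is smooth. In the other case it follows from Lemma \ref{lem:push}, since $Y'$ is the only lifting of $Y$ up to isomorphism. The morphism $X'\to Y'$ is flat by the fibrewise criterion. By Lemma \ref{lem:cone} or Proposition \ref{prop:universal}, the map $\mu_s$ extends to $Y'$. Hence $s\in Z(\cE)$.
\end{proof}

\begin{example}\label{ex:roots}
Take $Y=S=\mathbb G_m$, with coordinates $y$ and $s$, and let $\zeta\in k$ be a root of unity of prime order $\ell\neq p$. Consider the system
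\[
u_1u_2=1,\qquad u_1=1+(y-1)u_3,\qquad u_1=\zeta+(y-s)u_4 .
\]
The first two equations say that $u_1=y^i$ for some $i\in\ZZ$, and the third says that $s^i=\zeta$. So $Z(\cE)$ consists of the roots of unity of order divisible by $\ell$. This set and its complement are both infinite. For every nonlinear $\Lambda$, the two families of Theorem \ref{thm:dioph} thus have non-constructible liftable locus.
\end{example}

For $k=\overline{\FF}_p$ we can describe all the loci which occur. Fix a recursive presentation of $k$, that is, a numbering in which the field operations are computable. Demeyer \cite{Dem07} proved that a subset of $k[y]^d$ which is recursively enumerable in every recursive presentation of $k[y]$ is Diophantine: it is the projection of the solution set of a finite polynomial system over $k[y]$.

\begin{cor}\label{cor:re}
Let $k=\overline{\FF}_p$ and $n\geq3$. A subset $Z\subset k^d$ equals $L_f(W_n)$ for some affine family $f$ over $\mathbb A^d$ if and only if it is recursively enumerable and stable under some positive power of the coordinatewise Frobenius. The fibres can be taken normal, with singular loci of dimension at most one. In particular, there is such a family over $\mathbb A^1$ for which $W_n$-liftability of a fibre is undecidable.
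\end{cor}

\begin{proof}
A family is defined over a finite field, so its liftable locus is stable under a power of Frobenius. A fibre $\Spec k[z]/(g_1,\dots,g_m)$ lifts to $W_n$ if and only if the $g_i$ have lifts to $W_n[z]$ for which a generating set of their syzygies also lifts. Such a set is computable, and one can search through all possible lifts. The locus is therefore recursively enumerable.

Conversely, let $Z$ have the two properties. Given a recursive presentation of $k[y]$, we can compute an embedding $k\to k[y]$ by searching for roots along the tower $\FF_{p^{j!}}$. It differs from the inclusion by an automorphism of $k$, and this automorphism carries $Z$ to one of its finitely many Frobenius translates. Hence $Z\subset k[y]^d$ is recursively enumerable in every presentation. By Demeyer's theorem $Z=Z(\cE)$ with $Y=\mathbb A^1$, and Theorem \ref{thm:dioph} applies.

For the last assertion, take the set of $s\in k$ whose degree over $\FF_p$ lies in a recursively enumerable, non-recursive set of positive integers.
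\end{proof}

\subsection{Quasi-projective families modulo $p^2$}

Over $W_2$ the construction produces only linear equations. To make their solvability non-constructible, we let the ring of global functions of $Y$ jump.

\begin{prop}\label{prop:qp}
There is a smooth quasi-projective family $f$ over a curve such that $L_f(W_2)$ is not constructible.
\end{prop}

\begin{proof}
Let $E$ be an elliptic curve with origin $e$. For $s\in E(k)$ put $L_s=\cO_E(s-e)$, and let $Y_s$ be the relative spectrum of $\bigoplus_{i,j\geq0}L_s^i(je)$ over $E$. Then
\[
\cO(Y_s)=\bigoplus_{i,j\geq0}R_{ij},\qquad R_{ij}=H^0(E,L_s^i(je)).
\]
Let $a\in R_{01}$ be the canonical section, and choose sections $h\in R_{02}$ and $g\in R_{12}$ which do not vanish at $e$. Over a dense affine open subset $S\subset E$, the $Y_s$ form a smooth quasi-projective family $\mathcal Y$, and $a,g,h$ can be chosen as functions on $\mathcal Y$.

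Restriction to the fibre of $Y_s$ over $e$ is a map $\rho\colon\cO(Y_s)\to k[y,w]$, where we normalise the coordinates by $\rho(h)=w^2$ and $\rho(g)=yw^2$. Its kernel is generated by $a$. Its image contains $w^2k[y,w]$, since line bundles of degree at least two on $E$ are globally generated. Finally, $\rho(R_{i0})$ is $ky^i$ if $is=0$ in $E$, and is zero otherwise.

Let $\zeta$ and $\ell$ be as in Example \ref{ex:roots}, and consider the linear system
\begin{equation}\label{eq:qp}
h^2u_0=(g-h)u_1+au_2,\qquad h^2(u_0-1)=(g-\zeta h)u_3+au_4 .
\end{equation}
For a solution in $\cO(Y_s)$, the polynomial $\rho(u_0)$ equals $0$ on $y=1$ and equals $1$ on $y=\zeta$. Setting $w=0$, we find an integer $i$ with $is=0$ and $\zeta^i\neq1$. Conversely, given such an $i$, choose $u_0$ with $\rho(u_0)=(y^i-1)/(\zeta^i-1)$. The equations can then be solved modulo $a$ with $\rho(u_1),\rho(u_3)\in w^2k[y]$, and hence they can be solved. So \eqref{eq:qp} is solvable exactly when $s$ has finite order prime to $\ell$. This subset of $S(k)$ is infinite and has infinite complement.

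Write \eqref{eq:qp} as $\sum_ia_{\nu i}u_i=b_\nu$ for $\nu=1,2$. Define $M$ by the equations $\sum_i\alpha_{\nu i}t_i=p\beta_\nu$, and $\mu\colon\mathcal Y\to M$ by $\alpha_{\nu i}=a_{\nu i}$, $\beta_\nu=b_\nu$, $t_i=0$. Let $f$ be the projection $\mu^*\cX\to S$.

By Lemma \ref{lem:push} and Proposition \ref{prop:universal}, the fibre over $s$ lifts to $W_2$ if and only if $\mu_s$ extends to some $W_2$-lifting $Y'$ of $Y_s$. In an extension, the $t_i$ are global sections of $p\cO_{Y'}\cong\cO_{Y_s}$, and they give a solution of \eqref{eq:qp}. Conversely, $E$, $e$ and $s$ lift to $W_2$, and so do $a,g,h$, being sections of line bundles of positive degree. On the resulting $Y'$, a solution of \eqref{eq:qp} gives the extension $t_i=pu_i$. Thus $L_f(W_2)$ is the non-constructible set found above.
\end{proof}

We close by collecting the answers to Question 1.

\begin{thm}\label{thm:table}
Let $\Lambda$ be a base ring.
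\begin{enumerate}
\item The set $L_f(\Lambda)$ is constructible for every admissible family. If $p\neq0$ in $\Lambda$, then every constructible subset of an affine base occurs for a smooth projective family.
\item It is constructible for every affine family if and only if $p=0$ in $\Lambda$ or $\Lambda$ is linear.
\item It is constructible for every family, or equivalently for every smooth quasi-projective family, if and only if $p=0$ in $\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
By Section \ref{sec:notation}, the case $p=0$ is trivial, and a linear ring may be replaced by $W_2$. The first assertion of (1) is Theorem \ref{thm:main}. The second follows from Theorem \ref{thm:chains} for $W_2$. For nonlinear $\Lambda$, it follows from Theorem \ref{thm:dioph} with $Y$ a point and the description \eqref{eq:linear} of constructible sets. Part (2) combines Zdanowicz's theorem for affine families \cite[\S3.3]{Zda18} with Example \ref{ex:roots}. Part (3) combines Example \ref{ex:roots} with Proposition \ref{prop:qp}.
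\end{proof}

\end{document}
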